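\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Teamwise Mean Field Competitions without Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short, elementary proofs of the equilibrium theorems of Yu, Zhang and Zhou for a two-layer mean field game, in which large teams race for a rank-based reward. On the layer of the workers, completing a square shows that the equilibrium effort is a dominant strategy, which gives existence, uniqueness and the value at once. On the layer of the teams, one convexity argument shows that a stationary team size with non-negative payoff is globally optimal. We recover the complete classification of equilibria when the size is chosen by a manager. The same argument applies to partnerships, where it needs none of the earlier parameter restrictions. Two examples outside the earlier range are included.
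\end{abstract}

\section{Introduction}

We consider the mean field game of mean field games introduced by Yu, Zhang and Zhou \cite{YZZ}. A continuum of teams compete to finish a project, and each team is paid according to its finishing rank. Each team is a continuum of workers whose total effort is the intensity of its completion time. The size of a team is chosen before the race starts, so an equilibrium must be consistent on two layers: efforts within a team and sizes across teams.

The model joins the Poisson race of \cite{NZ} with the questions on team organization raised in \cite{Geo}. The central result of \cite{YZZ}, Theorem~2 there, classifies the two-layer equilibria for all parameters when the size is chosen by a manager. It rests on their Theorem~1, which solves the game within a team. Their Theorem~4 treats partnerships for certain ranges of the parameters. In \cite{YZZ}, the workers' game is solved through a dynamic programming equation. Existence needs a verification argument, and uniqueness needs a control-theoretic proof, adapted from \cite{NZ}, that every equilibrium value function is absolutely continuous. The manager's expected reward comes from a second differential equation. Finally, the payoffs need not be concave in the team size, and global optimality is checked by three separate studies of the sign of a derivative. We know of no other proof of these results.

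We prove all three theorems from the definition of the model, in three steps.
\begin{itemize}
\item[(i)] A single worker cannot move the completion time. Her payoff is therefore a constant minus a weighted squared distance from one fixed control. This identity replaces the dynamic programming equation, the verification and the regularity proof (Theorem~\ref{thm:effort}).
\item[(ii)] The intensity of a team that deviates in size is a constant multiple of that of its rivals. Its rank is then an explicit function of one exponential variable, and no differential equation is needed for its reward (Lemma~\ref{lem:rank}).
\item[(iii)] Once a denominator is cleared, optimality of a team size becomes a lower bound for a sum of powers with non-negative coefficients. Such a sum is convex in the logarithm of the size. This replaces all three sign studies (Lemma~\ref{lem:global}).
\end{itemize}
Step (iii) does not depend on the exponents. Besides the manager's theorem (Theorem~\ref{thm:manager}), it gives a necessary and sufficient condition for a partnership equilibrium for all parameters (Theorem~\ref{thm:partner}).

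The tools are classical. The change of variable from time to rank, and the description of a rank by an exponential variable, both appear in \cite{NZ}. The convexity in (iii) is the starting point of geometric programming, see \cite{DPZ,BKVH}. The manager's payoff has the form of a Tullock contest \cite{Tul}, whose pure equilibria were characterized in \cite{PV}. In that setting it is well known that the first order condition and a non-negative payoff identify a best response, and the link with Poisson patent races is the subject of \cite{BH}. Our contribution is the reduction of the two-layer game to these tools, with a proof of the best response principle that also covers the per capita rewards and costs of a partnership. Among later works, \cite{Zhou} designs relative performance criteria for mean field contribution games, and \cite{OE} obtains a Tullock contest as a limit of competition between large search teams. Their models differ from the one treated here.

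Section~\ref{sec:within} describes the model and solves the workers' game. Section~\ref{sec:among} treats the choice of team size, Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:discussion} comments on the scope of the method. All proofs are in Appendix~\ref{sec:proofs}, and they use no result of \cite{YZZ}.

\medskip
\noindent\textit{List of parameters.}\\
-- $K>0$, $p>0$: scale and exponent of the reward;\\
-- $\eps\in[0,1]$: degree to which the reward is diluted by the team size;\\
-- $\beta\in[0,1)$: weight of the fixed salary;\\
-- $\theta\in(0,1)$: the manager's share;\\
-- $c>0$: coefficient of the effort cost;\\
-- $\kappa_0\ge0$, $k>0$, $\delta>0$: a team of size $z>0$ costs $\kappa_0+kz^\delta$.

\section{The Game Within A Team}\label{sec:within}

\subsection{Probabilistic Setup}

The model is that of \cite{YZZ}. Let $\cA$ be the set of functions $\lambda:[0,1]\to\R_+$ that are strictly positive and locally piecewise Lipschitz on $[0,1)$ and satisfy
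\begin{equation}\label{eq:adm}
\int_0^1\frac{(1-x)^{2p-1}}{\lambda(x)}\,dx<\infty .
\end{equation}
Suppose that the rival teams use the intensity $\lambda\in\cA$ or $\lambda\equiv0$. The fraction $\rho(t)$ of teams that have finished, started from $r\in[0,1)$, solves
\begin{equation}\label{eq:rho}
\rho(t)=r+\int_0^t\lambda(\rho(u))(1-\rho(u))\,du .
\end{equation}
If $\lambda\equiv0$, then $\rho\equiv r$. If $\lambda\in\cA$, then $\rho$ reaches each $x\in[r,1)$ at the time
\begin{equation}\label{eq:time}
t=\int_r^x\frac{dy}{\lambda(y)(1-y)},
\end{equation}
which is finite by \eqref{eq:adm}. Should $\rho$ reach $1$, it stays there.

Consider a team of size $z>0$ whose workers use the feedback effort $\bar\alpha\in\cA$. With $Z$ a unit exponential variable, the team finishes at time
\[
\tau:=\inf\Big\{t\ge0:\int_0^t z\bar\alpha(\rho(u))\,du\ge Z\Big\}.
\]
Its rank is $\rho(\tau)$, where $\rho(\infty):=1$.

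\subsection{Payoff of a representative worker}

The reward per worker at rank $x$ is
\[
G_z(x):=K(1+p)(1-x)^pz^{-\eps}.
\]
The cases $\eps=0$ and $\eps=1$ are called the public good and the budget allocation scheme. A worker who uses $\alpha\in\cA$ while her colleagues use $\bar\alpha$ receives
\[
J(r,\alpha;\bar\alpha):=\E\left[G_z(\rho(\tau))\Big(\beta+(1-\beta)\frac{\alpha}{\bar\alpha}(\rho(\tau))\Big)-c\int_0^\tau\alpha(\rho(t))^2\,dt\right],
\]
that is, a salary plus a bonus minus the cost of effort. Here $\alpha(1)/\bar\alpha(1):=1$, and the payoff is understood to be $-\infty$ when the expected cost is infinite. Since the worker has mass zero, $\tau$ does not depend on $\alpha$.

\subsection{Equilibrium effort as a dominant strategy}

An \emph{equilibrium effort} is a control in $\cA$ that is a best response to itself from every starting point $r$. For $\lambda\in\cA$, changing a control at one point of $[0,1)$ changes no payoff. Uniqueness is therefore meant almost everywhere, as in \cite{NZ}. Define
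\begin{equation}\label{eq:alphaz}
\alpha_z:=\frac{(1-\beta)zG_z}{2c}.
\end{equation}
This is a positive multiple of $(1-x)^p$, so it belongs to $\cA$. The next result contains \cite[Theorem~1]{YZZ}.

\begin{theorem}\label{thm:effort}
Let $z>0$, and let $\lambda\in\cA$ or $\lambda\equiv0$. Then $\alpha_z$ is the unique best response to every $\bar\alpha\in\cA$, and hence the unique equilibrium effort. The equilibrium value of a worker is
\begin{equation}\label{eq:value}
V_{\lambda,z}(r)=\frac{1+\beta}{2}\,\E[G_z(\rho(\tau))].
\end{equation}
For $\lambda\equiv0$ this equals $\frac{1+\beta}{2}G_z(r)$, and for $\lambda\in\cA$ it equals
\begin{equation}\label{eq:explicit}
\frac{1-\beta^2}{4c}z^2\int_r^1\frac{G_z^2(x)}{\lambda(x)(1-x)}\exp\left(-\frac{1-\beta}{2c}z^2\int_r^x\frac{G_z(y)}{\lambda(y)(1-y)}\,dy\right)dx .
\end{equation}
\end{theorem}

\section{The Game Among Teams}\label{sec:among}

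From now on $\rho(0)=0$, and all workers use their equilibrium effort. We write $z$ for the size of the representative team and $w$ for the common size of its rivals, so that $\lambda=w\alpha_w$. Size zero means that no team is formed, and we set $\alpha_0:=0$. Put
\[
B:=\frac{K(1+\beta)}{2},\qquad \gamma:=\frac{(2-\eps)p}{1+p},\qquad D(x):=\frac{1+px^{\eps-2}}{1+p},
\]
and note that $D(1)=1$ and $D'(1)=-\gamma$.

\begin{lemma}\label{lem:rank}
For $z>0$, let $R(z;w):=(1+p)\E[(1-\rho(\tau))^p]$. Then $R(z;0)=1+p$, and $R(z;w)=1/D(z/w)$ for $w>0$. In particular, $R$ does not depend on $K$.
\end{lemma}

A \emph{posynomial} is a finite sum $\sum_ja_jz^{b_j}$ on $(0,\infty)$, with $a_j\ge0$ and $b_j\in\R$. Sums and products of posynomials are posynomials. Both team size problems below have the following form.

\begin{lemma}\label{lem:global}
Let $P\not\equiv0$ and $C$ be posynomials. Set $\Pi(0):=0$ and $\Pi(z):=1/P(z)-C(z)$ for $z>0$. A point $w>0$ maximizes $\Pi$ over $[0,\infty)$ if and only if $\Pi'(w)=0$ and $\Pi(w)\ge0$.
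\end{lemma}

\subsection{Team Size Chosen by Managers}

A manager keeps the share $\theta$ of the team's gain $K(1+p)(1-\rho(\tau))^p$ and pays the size cost. The workers play the game of Section~\ref{sec:within} with $(1-\theta)K$ in place of $K$. The manager's payoff is thus
\begin{equation}\label{eq:Jm}
J^m(z;w):=K\theta R(z;w)-\kappa_0-kz^\delta\quad(z>0),\qquad J^m(0;w):=0 .
\end{equation}

\begin{definition}\label{def:eq}
A number $z^*\ge0$ is an \emph{equilibrium team size} if it maximizes $J^m(\cdot\,;z^*)$ over $[0,\infty)$. An \emph{equilibrium} of the two-layer game is such a size together with the workers' equilibrium effort $\alpha^*$ at that size.
\end{definition}

The following classification is \cite[Theorem~2]{YZZ}.

\begin{theorem}\label{thm:manager}
For all values of the parameters, exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] $K(1+p)\theta\le\kappa_0$. The only equilibrium is $(z^*,\alpha^*)=(0,0)$.
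\item[(ii)] $\big[1-\frac{\kappa_0}{K\theta}\big]\delta\ge\frac{(2-\eps)p}{1+p}$. The only equilibrium is
\[
z_m^*=\left[\frac{K\theta p(2-\eps)}{k\delta(1+p)}\right]^{1/\delta},\qquad
\alpha_m^*(r)=\frac{K(1+p)(1-\beta)(1-\theta)}{2c}(z_m^*)^{1-\eps}(1-r)^p .
\]
The values of the manager and of a worker are
\[
V^m=\frac{K\theta[p(\eps+\delta-2)+\delta]}{\delta(1+p)}-\kappa_0\ge0,\qquad
V^w=\frac{K(1-\theta)(1+\beta)}{2}(z_m^*)^{-\eps}.
\]
\item[(iii)] Neither inequality holds, and there is no equilibrium.
\end{itemize}
\end{theorem}

\begin{remark}
Let $\kappa_0=0$ and let $p$ be an integer. In terms of the expenditure $kz^\delta$, \eqref{eq:Jm} with $w>0$ is the payoff against identical opponents in a Tullock contest with $n=p+1$ players and exponent $q=(2-\eps)/\delta$. The condition in (ii) becomes the familiar bound $q\le n/(n-1)$, see \cite{PV}.
\end{remark}

\subsection{Team Size Chosen by Partnerships}

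In a partnership the workers keep the whole reward and split the size cost equally. By \eqref{eq:value}, each of them obtains
\begin{equation}\label{eq:Jp}
J^p(z;w):=Bz^{-\eps}R(z;w)-\kappa_0z^{-1}-kz^{\delta-1}\quad(z>0),\qquad J^p(0;w):=0 .
\end{equation}
Equilibria are defined as in Definition~\ref{def:eq}, with $J^p$ in place of $J^m$.

\begin{theorem}\label{thm:partner}
For all values of the parameters, zero is an equilibrium team size if and only if
\begin{equation}\label{eq:zero}
(1+p)Bz^{1-\eps}\le\kappa_0+kz^\delta\quad\text{for all }z>0 .
\end{equation}
A number $w>0$ is an equilibrium team size if and only if
\begin{equation}\label{eq:foc}
(\gamma-\eps)Bw^{1-\eps}+\kappa_0-k(\delta-1)w^\delta=0
\end{equation}
and $V^p:=Bw^{-\eps}-\kappa_0w^{-1}-kw^{\delta-1}\ge0$. In that case the effort is $\alpha_w$ and the value of a worker is $V^p$. If $\delta>1$, there is at most one such $w$. In particular, the following holds.

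\smallskip
\noindent Case I: $\eps=0$.
\begin{itemize}
\item[(i)] Zero is an equilibrium team size if and only if either $\delta=1$ and $(1+p)B\le k$, or $\delta>1$ and $[(1+p)B]^\delta\le k\delta^\delta\big(\frac{\kappa_0}{\delta-1}\big)^{\delta-1}$.
\item[(ii)] If $\delta\le1$, there is no positive equilibrium team size. If $\delta>1$, then \eqref{eq:foc} has exactly one positive root, which is an equilibrium team size if and only if $V^p\ge0$.
\end{itemize}
Case II: $\eps=1$.
\begin{itemize}
\item[(i)] Zero is an equilibrium team size if and only if $(1+p)B\le\kappa_0$.
\item[(ii)] If $\delta>1$, a positive equilibrium team size exists if and only if
\begin{equation}\label{eq:window}
\frac{B}{1+p}<\kappa_0\le\frac{B}{1+p}\cdot\frac{1+(\delta-1)(1+p)}{\delta},
\end{equation}
and it is then $z_p^*=\Big(\frac{\kappa_0-B/(1+p)}{k(\delta-1)}\Big)^{1/\delta}$.
\end{itemize}
\end{theorem}

\begin{remark}
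Theorem~4 of \cite{YZZ} treats $\eps\in\{0,1\}$. For positive sizes it assumes $\delta\ge3$ and $p\ge1/3$ in Case~I, and $\delta\ge2$ and $2(1+\delta)>(1+p)^2$ in Case~II. Theorem~\ref{thm:partner} contains that result, with two small corrections to its arXiv text. First, the criterion for size zero in Case~I is stated there also for $\delta<1$, where its factor $(\delta-1)^{\delta-1}$ is undefined. In that range zero is never an equilibrium. Second, the effort in Case~II is printed with a factor $z_p^*$, which by \eqref{eq:alphaz} should be absent.
\end{remark}

\begin{remark}
The central planner of \cite[Theorem~3]{YZZ} maximizes $J^p(z;z)$, which for $z>0$ is the explicit function $Bz^{-\eps}-\kappa_0z^{-1}-kz^{\delta-1}$. This is a direct calculation with no equilibrium among teams, and we do not repeat its list of cases.
\end{remark}

\section{Numerical Examples}\label{sec:examples}

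Both examples are partnerships with $K=8$ and $\beta=0$, so that $B=4$. Neither is covered by \cite[Theorem~4]{YZZ}. In both, Theorem~\ref{thm:partner} gives the equilibrium size $1$ and the value $V^p=1$, and a factorization confirms global optimality.

\subsection{Example 1}
Let $\eps=0$, $\delta=2$, $p=1/3$, $\kappa_0=1/2$ and $k=5/2$. For $z>0$,
\[
J^p(z;1)=\frac{16z^2}{3z^2+1}-\frac{1}{2z}-\frac{5z}{2}=1-\frac{(z-1)^2(15z^2+4z+1)}{2z(3z^2+1)}.
\]

\subsection{Example 2}
Let $\eps=1$, $\delta=2$, $p=3$, $\kappa_0=2$ and $k=1$. For $z>0$,
\[
J^p(z;1)=\frac{16}{z+3}-\frac2z-z=1-\frac{(z-1)^2(z+6)}{z(z+3)}.
\]

\section{Discussion on the scope of the method}\label{sec:discussion}

Lemma~\ref{lem:global} applies unchanged if the size cost $\kappa_0+kz^\delta$ is replaced by any posynomial. The positive equilibrium sizes are then still the solutions of the first order condition that have non-negative payoff. The method does rely on the rival teams being identical, since this is what makes the reciprocal of the expected reward a posynomial. We make no claim about heterogeneous teams, for which \cite[Section~5.2]{YZZ} leaves existence open.

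\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:effort}}

\begin{proof}
Fix $r$ and $\bar\alpha$. For Borel $f\ge0$, put
\[
\langle f\rangle:=\E\int_0^\tau f(\rho(t))\,dt=\int_0^\infty f(\rho(t))\,\P(\tau>t)\,dt .
\]
This functional does not depend on the worker's own control. As long as $\rho(t)<1$, we have $\P(\tau>t)=\exp\big(-\int_0^tz\bar\alpha(\rho(u))\,du\big)>0$, and $\tau$ has density $z\bar\alpha(\rho(t))\,\P(\tau>t)$. Hence
\begin{equation}\label{eq:density}
\E[f(\rho(\tau))]=\langle z\bar\alpha f\rangle\qquad\text{whenever }f(1)=0 .
\end{equation}
Moreover $\langle\alpha_z^2\rangle<\infty$. Indeed, for $\lambda\in\cA$ the substitution \eqref{eq:time} bounds it by a multiple of the integral in \eqref{eq:adm}, and for $\lambda\equiv0$ the time $\tau$ is exponential.

Write $g:=\E[G_z(\rho(\tau))]$. By \eqref{eq:density} and \eqref{eq:alphaz}, the expected bonus is $\langle(1-\beta)zG_z\alpha\rangle=2c\langle\alpha_z\alpha\rangle$. Completing the square gives
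\begin{equation}\label{eq:square}
J(r,\alpha;\bar\alpha)=\beta g+c\langle\alpha_z^2\rangle-c\langle(\alpha-\alpha_z)^2\rangle ,
\end{equation}
where both sides are $-\infty$ if $\langle\alpha^2\rangle=\infty$, and all terms are finite otherwise. So $\alpha_z$ is a best response, and every best response $\alpha$ satisfies $\langle(\alpha-\alpha_z)^2\rangle=0$. Since $\P(\tau>t)>0$ while $\rho(t)<1$, this forces $\alpha=\alpha_z$ almost everywhere on $[r,1)$ if $\lambda\in\cA$, by \eqref{eq:time}, and at the arbitrary point $r$ if $\lambda\equiv0$.

Now take $\alpha=\bar\alpha=\alpha_z$. Then \eqref{eq:density} gives $(1-\beta)g=2c\langle\alpha_z^2\rangle$, and \eqref{eq:square} becomes
\[
V_{\lambda,z}(r)=\frac{1+\beta}{2}\,g=\frac{1-\beta^2}{4c}\,z^2\langle G_z^2\rangle .
\]
For $\lambda\equiv0$ we have $g=G_z(r)$. For $\lambda\in\cA$, the substitution \eqref{eq:time} turns the last expression into \eqref{eq:explicit}.
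\end{proof}

\subsection{Proof of Lemma~\ref{lem:rank}}

\begin{proof}
If $w=0$, then $\tau<\infty$ and the rank is $0$. If $w>0$, then $z\alpha_z=s\lambda$ with $s:=(z/w)^{2-\eps}$. By \eqref{eq:rho},
\[
\int_0^tz\alpha_z(\rho(u))\,du=s\int_0^t\lambda(\rho(u))\,du=-s\log(1-\rho(t)),
\]
which increases continuously from $0$ to $\infty$. Hence $1-\rho(\tau)=e^{-Z/s}$, and $R(z;w)=(1+p)\E[e^{-pZ/s}]=(1+p)/(1+p/s)=1/D(z/w)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:global}}

\begin{proof}
The conditions are necessary because $w$ is interior and $\Pi(0)=0$. Conversely, assume them and put $v:=\Pi(w)\ge0$. Then
\[
F:=P\cdot(C+v)=1+P\cdot(v-\Pi)
\]
is a posynomial by the first expression, and $F(w)=1$ and $F'(w)=0$ by the second. The function $u\mapsto F(e^u)$ is a non-negative combination of exponentials. It is therefore convex, and its stationary point $\log w$ is a global minimum. Thus $F\ge1$, which means that $\Pi\le v$ on $(0,\infty)$. Finally, $\Pi(0)=0\le v$.
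\end{proof}

\subsection{Proof of Theorem~\ref{thm:manager}}

\begin{proof}
By Lemma~\ref{lem:rank}, $\sup_{z>0}J^m(z;0)=K(1+p)\theta-\kappa_0$. So zero is an equilibrium team size exactly under the inequality in (i).

For $w>0$, apply Lemma~\ref{lem:global} to $J^m(\cdot\,;w)$, with $P(z)=D(z/w)/(K\theta)$ and $C(z)=\kappa_0+kz^\delta$. It shows that $w$ is an equilibrium team size if and only if
\[
\gamma K\theta=\delta kw^\delta\qquad\text{and}\qquad J^m(w;w)=K\theta-\kappa_0-kw^\delta\ge0 .
\]
The equation says that $w=z_m^*$. The payoff is then $K\theta(1-\gamma/\delta)-\kappa_0=V^m$, which is non-negative exactly under the inequality in (ii). That inequality forces $\kappa_0<K\theta$, so it excludes (i). The formulas for $\alpha_m^*$ and $V^w$ are \eqref{eq:alphaz} and \eqref{eq:value} with $(1-\theta)K$ in place of $K$, because $R(w;w)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:partner}}

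\begin{proof}
By Lemma~\ref{lem:rank}, \eqref{eq:zero} says that $J^p(\cdot\,;0)\le0$. For $w>0$, apply Lemma~\ref{lem:global} to $\Pi=J^p(\cdot\,;w)$, with $P(z)=z^\eps D(z/w)/B$ and $C(z)=\kappa_0z^{-1}+kz^{\delta-1}$. Here $\Pi(w)=V^p$, and $w^2\Pi'(w)$ is the left side of \eqref{eq:foc}. This proves the two general criteria.

To solve them, write \eqref{eq:foc} as
\[
\varphi(w):=k(\delta-1)w^{\delta+\eps-1}-\kappa_0w^{\eps-1}=(\gamma-\eps)B .
\]
If $\delta>1$, then $\varphi$ increases strictly to $\infty$. So there is at most one root, and there is one exactly when $\varphi(0+)<(\gamma-\eps)B$.

\emph{Case I.} If $\delta>1$, then $\varphi(0+)\le0<\gamma B$. If $\delta\le1$, then $\varphi\le0<\gamma B$ everywhere. This gives (ii). Condition \eqref{eq:zero} reads $(1+p)B\le\inf_{z>0}C(z)$. The infimum is $0$ for $\delta<1$ and $k$ for $\delta=1$. For $\delta>1$ it is $\delta k^{1/\delta}\big(\frac{\kappa_0}{\delta-1}\big)^{1-1/\delta}$, attained at $z^\delta=\frac{\kappa_0}{k(\delta-1)}$ if $\kappa_0>0$ and approached as $z\downarrow0$ if $\kappa_0=0$. This gives (i).

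\emph{Case II.} Part (i) is \eqref{eq:zero} with $\eps=1$. For (ii), note that $(\gamma-1)B=-B/(1+p)$ and $\varphi(0+)=-\kappa_0$. So a root exists exactly under the first inequality of \eqref{eq:window}, and it equals $z_p^*$. At this root,
\[
z_p^*V^p=B-\kappa_0-\frac{\kappa_0-B/(1+p)}{\delta-1},
\]
which is non-negative exactly under the second inequality of \eqref{eq:window}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} Baye, M.R., Hoppe, H.C.: The strategic equivalence of rent-seeking, innovation, and patent-race games. Games Econom. Behav. \textbf{44}, 217--226 (2003)

\bibitem{BKVH} Boyd, S., Kim, S.-J., Vandenberghe, L., Hassibi, A.: A tutorial on geometric programming. Optim. Eng. \textbf{8}, 67--127 (2007)

\bibitem{DPZ} Duffin, R.J., Peterson, E.L., Zener, C.: Geometric Programming: Theory and Application. Wiley, New York (1967)

\bibitem{Geo} Georgiadis, G.: Projects and team dynamics. Rev. Econ. Stud. \textbf{82}, 187--218 (2015)

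\bibitem{NZ} Nutz, M., Zhang, Y.: A mean field competition. Math. Oper. Res. \textbf{44}, 1245--1263 (2019). arXiv:1708.01308

\bibitem{OE} Ozdenoren, E., Erkurt, M.: Search contests. Preprint, arXiv:2603.20683 (2026)

\bibitem{PV} P\'erez-Castrillo, J.D., Verdier, T.: A general analysis of rent-seeking games. Public Choice \textbf{73}, 335--350 (1992)

\bibitem{Tul} Tullock, G.: Efficient rent seeking. In: Buchanan, J.M., Tollison, R.D., Tullock, G. (eds.) Toward a Theory of the Rent-Seeking Society, pp. 97--112. Texas A\&M University Press (1980)

\bibitem{YZZ} Yu, X., Zhang, Y., Zhou, Z.: Teamwise mean field competitions. Appl. Math. Optim. \textbf{84} (2021). doi:10.1007/s00245-021-09789-1. Numbering follows arXiv:2006.14472

\bibitem{Zhou} Zhou, Z.: Optimal relative performance criteria in mean-field contribution games. Math. Oper. Res. doi:10.1287/moor.2022.1337

\end{thebibliography}

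\end{document}
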